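# Completeness of the hypergeometric solutions of the $\mathfrak{gl}_N$ qKZ equation at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov proved that hypergeometric integrals give all solutions of the rational $\mathfrak{sl}_2$ qKZ equation at level zero, and he found all linear relations among them. We extend this to $\mathfrak{gl}_N$ and to all noncritical levels, including the resonant ones. Above the critical level, the relations are exactly the images of Lusztig's divided powers. Below it, the quantum singular vectors give all solutions, with no relations. At positive integer level, the quantum singular vectors give exactly the quantized conformal blocks, which therefore have the Verlinde dimension.

## 1. Introduction

### The equation

Let $N\ge2$ and $V=\mathbb C^N$. The space $V^{\otimes n}$ has a basis $v_J=v_{J_1}\otimes\dots\otimes v_{J_n}$ indexed by words $J\in\{1,\dots,N\}^n$. We use the bilinear form for which this basis is orthonormal. Write $e_{ij}^{(a)}$ for a matrix unit acting in the factor $a$, and $e_{ij}=\sum_a e_{ij}^{(a)}$. Let $M_\lambda\subset V^{\otimes n}$ be the subspace of weight $\lambda$, and let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ be the simple roots.

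Put $R(u)=(u+\kappa P)/(u+\kappa)$, where $P$ is the flip. The qKZ equation with twist $e^x=\operatorname{diag}(e^{x_1},\dots,e^{x_N})$ is
$$\Psi(z+\mathbf 1_a)=K_a(z;x)\Psi(z),\qquad a=1,\dots,n,\tag{1}$$
where $\mathbf 1_a$ is the $a$-th unit vector, $z_{ab}=z_a-z_b$, and
$$K_a=R_{a,a-1}(z_{a,a-1}+1)\cdots R_{a1}(z_{a1}+1)\,(e^x)^{(a)}R_{an}(z_{an})\cdots R_{a,a+1}(z_{a,a+1}).$$
In the notation of [T], $\kappa=\hbar/p$. The *level* is $1/\kappa-N$. As in [T], we work on the connected set
$$\Omega=\{(z,\kappa):\ z_{ab}+\kappa\notin\mathbb Z\ \text{ for all }a\ne b\}.$$
There the $K_a$ are invertible and form a flat discrete connection.

Our subject is the *untwisted* equation, $x=0$. It commutes with $\mathfrak{gl}_N$, so it suffices to solve it in the space $\mathrm{Sing}\subset M_\lambda$ of singular vectors, for each partition $\lambda$. The dimension of $\mathrm{Sing}$ is the number $f^\lambda$ of standard tableaux of shape $\lambda$.

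### Previous results

* For $N=2$ and $\kappa=1/2$, Tarasov proved completeness of the hypergeometric solutions and determined their relations [T, Theorems 4.3 and 4.4].
* For $N=2$ and general spins, Tarasov–Varchenko [TV1] and Mukhin–Varchenko [MV1] proved completeness under non-resonance conditions.
* Mukhin and Varchenko introduced quantized conformal blocks [MV2]. For $N=2$ they showed that, at resonance, the solutions labelled by quantum singular vectors are conformal blocks, and span them under additional conditions [MV3]. For general $N$, the level one blocks were determined in [RTVZ].
* For general $N$, determinant formulas give completeness for generic twist [TV4, TV5]; see [MTT] for the trigonometric case. For $N=2$, the monodromy in the twist is computed in [TV6].
* Takeyama [Ta] constructed integral solutions of the untwisted $\mathfrak{sl}_N$ equation at level zero.

To my knowledge, completeness and the full set of relations were not known for $N\ge3$ at level zero, nor at general resonant levels.

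### New results

Let
$$\mathcal A=\{x\in\mathbb C^N:\ 0<\operatorname{Im}(x_j-x_i)<2\pi\ \text{ for }i<j\}.$$
Section 3 recalls the nested Mellin–Barnes integrals, one for each word $J$. They are the columns $\Psi v_J$ of a matrix solution $\Psi(z;x)\in\operatorname{End}M_\lambda$ of (1), defined for $x\in\mathcal A$.

Put $q=e^{-\pi\mathrm i\kappa}$ and $\mathsf k_i=q^{e_{ii}-e_{i+1,i+1}}\in\operatorname{End}V$. The generators of $U_q(\mathfrak{sl}_N)$ act on $V^{\otimes n}$ by
$$E_i=\sum_a e^{(a)}_{i,i+1}\prod_{b>a}\mathsf k_i^{(b)},\qquad F_i=\sum_a e^{(a)}_{i+1,i}\prod_{b<a}(\mathsf k_i^{(b)})^{-1}.$$
The divided powers $E_i^{(r)}=E_i^r/[r]!$ and $F_i^{(r)}=F_i^r/[r]!$ have entries in $\mathbb Z[q^{\pm1}]$, so they are defined for every $q$. For a partition $\lambda$, set
$$\mathcal N=\sum_{i,\ r\ge1}F_i^{(r)}M_{\lambda+r\alpha_i},\qquad \mathcal S=M_\lambda\cap\bigcap_{i,\ r\ge1}\ker E_i^{(r)}.$$
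In the following theorems $(z,\kappa)$ is any point of $\Omega$ with $\kappa$ as indicated.

**Theorem 1.** *Let $\operatorname{Re}\kappa>0$. Then $\Psi(z;x)$ extends continuously to $x=0$. The hypergeometric map $\mathcal I(z)=\Psi(z;0)$ solves the untwisted equation, and*
$$\operatorname{im}\mathcal I(z)=\mathrm{Sing},\qquad \ker\mathcal I(z)=\mathcal N.\tag{2}$$
*If $q^2$ has finite order $h\ge2$, the terms with $r=1$ and $r=h$ already span $\mathcal N$. Otherwise the terms with $r=1$ do.*

At level zero, $\kappa=1/N$, the relations are therefore exactly the images of the $F_i$ and the $F_i^{(N)}$. For $N=2$ this is Tarasov's theorem; see the end of Section 6.

**Theorem 2.** *(a) The map $\mathcal I$ continues meromorphically to $\Omega$. Its poles are exactly at those $\kappa\in\mathbb Q_{<0}$ for which $\mathcal S\cap\mathcal N\ne0$. At all other points (2) holds.*

*(b) Let $\kappa\notin\mathbb Q_{\ge0}$. Then $\Psi(z;x)W$ extends holomorphically to a neighbourhood of $x=0$ if and only if $W\in\mathcal S$. Evaluation at $x=0$ is an isomorphism $\mathcal S\to\mathrm{Sing}$.*

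Theorems 1 and 2(b) together give completeness for every $\kappa\neq0$.

For the last theorem, define the Yangian operators
$$\mathcal J_{ij}(z)=\sum_a z_ae^{(a)}_{ij}+\kappa\sum_{a<b}\sum_{k}e^{(a)}_{ik}e^{(b)}_{kj}.$$
Let $\ell\ge\max(1,\lambda_1-\lambda_N)$ be an integer. Put $\kappa=1/(\ell+N)$ and $m=\ell+1-\lambda_1+\lambda_N$. The space of quantized conformal blocks is
$$\mathrm{CB}(z)=\{v\in\mathrm{Sing}:\ \mathcal J_{1N}(z)^mv=0\}.$$
On singular vectors, $\mathcal J_{1N}$ is the operator $e(z)$ of [MV2, RTVZ], with the deformation parameter of [RTVZ] equal to $-\kappa$.

**Theorem 3.** *In this situation $\mathcal I(z)\mathcal S=\mathrm{CB}(z)$, so $\mathrm{CB}(z)\cong\mathcal S/(\mathcal S\cap\mathcal N)$. Its dimension is the Verlinde number $f^\lambda_\ell$, the number of standard tableaux of shape $\lambda$ all of whose intermediate shapes $\mu$ satisfy $\mu_1-\mu_N\le\ell$.*

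**Method.** The use of a differential equation in the twist to prove surjectivity is Tarasov's idea. His computation of the kernel uses free fermions and is special to $N=2$ and level zero. We show instead, by a scaling limit, that the monodromy around $x=0$ is independent of $z$. It must then commute with the Hecke algebra, and this determines the kernel. The link between such monodromy and quantum groups goes back to Toledano Laredo [TL].

## 2. Algebraic preliminaries

Define $\sigma\in\operatorname{End}V^{\otimes2}$ by
$$\sigma v_{ii}=qv_{ii},\qquad \sigma v_{ij}=v_{ji},\qquad \sigma v_{ji}=v_{ij}+(q-q^{-1})v_{ji}\quad(i<j).$$
Let $\sigma_a$ be $\sigma$ acting in the factors $a,a+1$. These symmetric matrices define an action of the Hecke algebra that commutes with all $E_i^{(r)}$ and $F_i^{(r)}$. For generic $q$, Schur–Weyl duality holds as it does for $q=1$ [J].

The next lemma is a form of the Dipper–James description of Specht modules [DJ]. We include a proof.

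**Lemma 2.1.** *For every $q\neq 0$ we have $\mathcal S=\mathcal N^\perp$ and $\dim\mathcal S=\operatorname{codim}\mathcal N=f^\lambda$. The assertions in Theorem 1 about spanning $\mathcal N$ hold.*

*Proof.* On each weight space, the transpose of $F_i^{(r)}$ is a power of $q$ times $E_i^{(r)}$. Hence $\mathcal S=\mathcal N^\perp$. For generic $q$ we have $\dim\mathcal S=f^\lambda$, so $\dim\mathcal S\ge f^\lambda$ for all $q$.

Let $\mathcal N_n=\sum_{i,r\ge1}F_i^{(r)}V^{\otimes n}$. Call a word a *lattice word* if all its prefixes have dominant weight. There are $f^\lambda$ lattice words of weight $\lambda$. For the opposite inequality it suffices to show that lattice words span $V^{\otimes n}/\mathcal N_n$.

If $v$ has weight $\mu$ with $\mu_i-\mu_{i+1}=-1$, the commutation formula [L, §23.1] reads
$$E_i^{(r)}F_i^{(r)}v=\sum_{s=0}^r(-1)^sF_i^{(r-s)}E_i^{(r-s)}v.$$
The left side vanishes for $r>n$, so $v\in\mathcal N_n$.

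Now use induction on $n$ and descending induction on the last letter $j$. With $v_{N+1}=0$, the coproduct gives
$$\mathcal N_{n-1}\otimes v_j\subset\mathcal N_n+V^{\otimes(n-1)}\otimes v_{j+1}.$$
So we need only consider $v_J\otimes v_j$ with $J$ a lattice word. Either $(J,j)$ is a lattice word, or its weight satisfies $\mu_{j-1}-\mu_j=-1$ and the vector lies in $\mathcal N_n$. This proves the dimension formula.

Finally, $F_iF_i^{(r-1)}=[r]F_i^{(r)}$, and $[r]=0$ only if $q^2$ has finite order $h\ge2$ dividing $r$. For $r=sh$ we have $F_i^{(h)}F_i^{(r-h)}=\pm sF_i^{(r)}$. ∎

In particular, $\mathcal S$ and $\mathcal N$ form holomorphic vector bundles over the $\kappa$-plane.

## 3. The integrals

In Sections 3 and 4 the weight $\lambda$ is arbitrary unless stated otherwise.

### The weight function

For a word $J$ of weight $\lambda$, take variables $t_{r,k}$ with $1\le r\le n$ and $0\le k<J_r$, where $t_{r,0}=z_r$. Call $r$ the *site* and $k$ the *height*. There are $d=\sum_j(j-1)\lambda_j$ variables of positive height. For $k\ge1$ put $u_{r,k}=t_{r,k}-t_{r,k-1}$. In all products, factors containing a nonexistent variable are omitted. Set
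$$U_J=\prod_{r,\ k\ge1}\left(\frac1{t_{r,k}-t_{r,k-1}}\prod_{s<r}\frac{t_{r,k}-t_{s,k-1}-\kappa}{t_{r,k}-t_{s,k-1}}\prod_{s<r}\frac{t_{s,k}-t_{r,k}-\kappa}{t_{s,k}-t_{r,k}}\right).$$

A *chain system* $\mathfrak c$ is a partition of the variables into $n$ chains, where the $r$-th chain consists of $z_r$ and one variable of each height $1,\dots,I_r-1$. It determines a word $I=I(\mathfrak c)$ of weight $\lambda$ and a relabelling of the variables. Its *links* are the $d$ pairs of consecutive members of a chain. Let $U_{\mathfrak c}$ be $U_I$ in the relabelled variables. The standard weight function is
$$w=\sum_{\mathfrak c}U_{\mathfrak c}\,v_{I(\mathfrak c)}.$$

For another total order $\prec$ on $\{1,\dots,n\}$, define $w^\prec$ by replacing $s<r$ with $s\prec r$. We use the known exchange property ([TV2]; in this normalization, [Ta, §3]). If $a$ immediately precedes $b$ in $\prec$, and $\prec'$ is obtained by transposing them, then
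$$R_{ab}(z_{ab})\,w^\prec=w^{\prec'}.\tag{3}$$

### The measure

Put
$$\rho(u)=\frac{\Gamma(u-\kappa)\Gamma(-u)e^{-\pi\mathrm iu}}{2\pi\mathrm i\,\Gamma(-\kappa)}.$$
For real $c>\operatorname{Re}\kappa$ with $c\notin\mathbb Z_{\ge0}$, let $d\rho$ be the measure $\rho(u)\,du$ on the upward line $c+\mathrm i\mathbb R$, together with atoms of mass $(-1)^j\binom{\kappa}{j}$ at the integers $0\le j<c$. The atoms account for the residues of $\rho$, so the integrals below do not depend on $c$. Stirling's formula gives
$$|\rho(c+\mathrm iy)|\le \mathrm{const}\cdot(1+|y|)^{-\operatorname{Re}\kappa-1}e^{\pi(y-|y|)}.\tag{4}$$
Barnes' formula gives $\int e^{\mu u}d\rho(u)=(1-e^\mu)^\kappa$ for $0<\operatorname{Im}\mu<2\pi$, with the principal branch.

### The solution

Let
$$g_1(y)=\frac{\Gamma(y-\kappa)}{\Gamma(y)},\qquad g_2(y)=\frac{\Gamma(y+1)}{\Gamma(y+1+\kappa)},\qquad g_3(y)=\frac{y\,\Gamma(y+\kappa)}{\Gamma(y+1-\kappa)}.$$
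In a right half-plane these equal $y^{-\kappa}$, $y^{-\kappa}$ and $y^{2\kappa}$ respectively, times $1+O(1/y)$. Put
$$G_J=\prod_{s<r}\ \prod_{k\ge1}g_1(t_{s,k}-t_{r,k-1})\,g_2(t_{s,k-1}-t_{r,k})\,g_3(t_{s,k}-t_{r,k}),$$
$$\Psi(z;x)v_J=e^{\sum_r x_{J_r}z_r}\int G_J\,w\prod_{r,\ k\ge1}u_{r,k}\,e^{(x_{J_r}-x_k)u_{r,k}}\,d\rho(u_{r,k}).\tag{5}$$
For $\kappa=1/N$ and $x=0$, the integrand is that of [Ta] up to a constant factor.

Formula (5) is used for *separated* $z$. This means that all $\operatorname{Re}(z_r-z_{r+1})$ exceed a large constant, depending on $N$ and on bounds for $|\kappa|$ and $|c|$. Differences of variables at different sites then stay away from all poles. The poles of $w$ at $u_{r,k}=0$ are cancelled by the factors $u_{r,k}$. By (4), the integral converges exponentially for $x\in\mathcal A$, and it is holomorphic in $(z,\kappa,x)$.

We record two special cases. For $n=1$,
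$$\Psi v_j=e^{x_jz_1}\prod_{k<j}(1-e^{x_j-x_k})^\kappa\, v_j.\tag{6}$$
For $\kappa=0$, the measure $d\rho$ is the unit atom at $0$, and
$$\Psi v_J=e^{\sum_r x_{J_r}z_r}v_J.\tag{7}$$

**Proposition 3.1.** *$\Psi$ satisfies (1).*

*Proof.* This is the usual argument. By analyticity we may assume $\operatorname{Re}\kappa<-4$ and take $c=-2$.

The ratios $g_2(-y)/g_1(y)$, $g_3(-y)/g_3(y)$ and $y\rho(y)/g_1(y)$ are $1$-periodic. So, up to a factor that is $1$-periodic in every variable, the scalar multiplying $w$ in (5) is
$$\Phi=\exp\Big(x_1\sum_r z_r+\sum_{r,\,k\ge1}(x_{k+1}-x_k)t_{r,k}\Big)\prod_{r,s,\,k\ge1}g_1(t_{r,k}-t_{s,k-1})\prod_{s<r,\,k\ge1}g_3(t_{s,k}-t_{r,k}).$$

Let "first" and "last" denote the orders obtained by moving $a$ to the first or last place. For a chain system $\mathfrak c$, let $\tau$ add $1$ to every member of its $a$-th chain, including $z_a$. We claim that
$$\tau(\Phi U_{\mathfrak c}^{\rm first})=e^{x_{I_a}}\Phi U_{\mathfrak c}^{\rm last}.$$
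The exponential produces $e^{x_{I_a}}$. The other factors that change involve a pair of variables of which exactly one lies in the chain. They match because
$$g_1(y+1)=g_1(y)\frac{y-\kappa}y,\qquad g_3(y+1)\frac{y+1-\kappa}{y+1}=g_3(y)\frac{y+\kappa}{y}.$$

The shift $\tau$ changes each $u_{r,k}$ by $0$ or $\pm1$, and there are no poles with $-3\le\operatorname{Re}u_{r,k}\le-1$. Shifting the contours term by term gives
$$\Psi^{\rm first}(z+\mathbf 1_a)=(e^x)^{(a)}\Psi^{\rm last}(z),$$
where the superscript indicates which weight function is used in (5). By (3), this is (1). ∎

Every $z$ has separated integer translates. Hence (1) continues $\Psi$ holomorphically to $\Omega\times\mathcal A$.

**Proposition 3.2.** *Let $\lambda$ be a partition, $z$ separated, and $\kappa'=\operatorname{Re}\kappa>0$. Then (5) converges absolutely and is continuous for $x$ in the closure of $\mathcal A$.*

*Proof.* Assume $d>0$, the case $d=0$ being trivial. Give a variable $t$ the charge $\beta_t=\varepsilon_1$ if its height is $0$, and $\beta_t=-\alpha_k$ if its height is $k\ge1$. The total charge is $\lambda$. For $t=t_{r,k}$ put $y_t=\operatorname{Im}(t-z_r)$, and write $\langle y\rangle=1+|y|$.

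By (4) and the asymptotics of the $g_j$, the term of (5) indexed by $\mathfrak c$ is bounded, locally uniformly in $x$, by a constant times
$$\mathcal P(y)\prod_{\text{links }\{t,t'\}}\langle y_t-y_{t'}\rangle^{-1},\qquad\text{where}\quad \mathcal P(y)=\prod_{\text{all pairs }\{t,t'\}}\langle y_t-y_{t'}\rangle^{\kappa'(\beta_t,\beta_{t'})}.$$

For $s\ge1$, divide the points $y_t\in\mathbb R$ into clusters by cutting at every gap longer than $s$. The distance between two points is comparable to the largest gap between them. Therefore
$$\log \mathcal P(y)=\kappa'\int_1^\infty\Sigma(s)\frac{ds}s+O(1),$$
where $\Sigma(s)$ is the sum of $(\beta_t,\beta_{t'})$ over pairs in different clusters.

Let $\gamma_0,\gamma_1,\dots$ be the total charges of the clusters, where $\gamma_0$ belongs to the cluster containing all the $z_r$. Then
$$2\Sigma(s)=|\lambda|^2-\sum_j|\gamma_j|^2.$$
Since $\gamma_0-\lambda$ is a sum of positive roots and $\lambda$ is dominant, $|\gamma_0|^2\ge|\lambda|^2$. Every other $\gamma_j$ is a nonzero element of the root lattice, so $|\gamma_j|^2\ge2$. Thus $\Sigma(s)\le-1$ whenever there are at least two clusters, and $\Sigma(s)=0$ otherwise. It follows that
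$$\mathcal P(y)\le\mathrm{const}\cdot\langle\max_t|y_t|\rangle^{-\kappa'}.$$

The term is therefore bounded by a constant times $\prod_{\rm links}\langle y_t-y_{t'}\rangle^{-1-\kappa'/d}$. The link differences are linear coordinates on $\mathbb R^d$, so this function is integrable. The atoms are covered by the same estimate, since replacing an atom by a unit segment changes the bound only by a constant factor. Dominated convergence completes the proof. ∎

## 4. Asymptotics and their consequences

Let $\eta\in\mathbb Z^n$ be weakly decreasing. Its *blocks* are the maximal sets of sites on which it is constant. For a positive integer $L$, define the diagonal matrix $D_\eta=D_\eta(L;x)$ by
$$D_\eta v_J=e^{L\sum_r\eta_rx_{J_r}}\prod_{\eta_s>\eta_r,\ J_s\ne J_r}\big(L(\eta_s-\eta_r)\big)^{-\kappa}\,v_J.$$

**Lemma 4.1.** *As $L\to\infty$, locally uniformly in $x\in\mathcal A$,*
$$\Psi(z+L\eta;x)D_\eta^{-1}=\bigotimes_{\text{blocks }B}\Psi(z_B;x)+O(1/L).$$

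*Proof.* First let $z$ be separated. For sites $s<r$ in different blocks, the differences of variables have the form $y=L(\eta_s-\eta_r)+y_0$, with $\operatorname{Re}y_0>0$ and $y_0=O(1+\max|u|)$. In each factor $g_j(y)$, replace $y$ by $L(\eta_s-\eta_r)$ and $g_j$ by its leading power. The relative error is $O(1/L)$ times a polynomial in $\max|u|$.

We count these powers. Put $j=\min(J_s,J_r)$. The two sites contribute $j-1$ factors $g_3$. They contribute $2j-2$ factors $g_1,g_2$ if $J_s=J_r$, and $2j-1$ otherwise. The total exponent is $0$ or $-\kappa$ respectively, as in $D_\eta$.

A chain system with a link between different blocks contains a factor $1/y=O(1/L)$. In the remaining terms, the factors joining different blocks are $1+O(1/L)$. With those factors removed, these terms sum to the tensor product of the weight functions of the blocks. Exponential decay in $u$ allows us to integrate the estimates.

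For general $z$, use (1). Indeed $K_a(z+L\eta)$ equals the qKZ operator of the block of $a$ up to $O(1/L)$. ∎

Fix $\zeta=(3^{n-1},\dots,3,1)$ and put $\varphi(x)=\prod_{i<j}(1-e^{x_j-x_i})^{\kappa\lambda_j}$. By Lemma 4.1 and (6),
$$\Psi(z+L\zeta;x)=Q_L\Delta_L,\qquad Q_L=1+O(1/L),\qquad \Delta_Lv_J=\varphi(x)\,e^{\sum_r x_{J_r}z_r}D_\zeta v_J.\tag{8}$$
Together with (1), this shows that **$\Psi$ is invertible on $\Omega\times\mathcal A$**.

**Lemma 4.2.** *Let $\Theta(x)$ be a holomorphic matrix on $\mathcal A$. Suppose that $D_\eta\Theta D_\eta^{-1}$ is bounded as $L\to\infty$, for each $x$. Then $\Theta_{IJ}=0$ unless the linear form $\sum_r\eta_r(x_{I_r}-x_{J_r})$ is identically zero. For $\eta=\zeta$ this means that $\Theta$ is diagonal.*

*Proof.* A nonzero form has positive real part on a nonempty open subset of $\mathcal A$. There the conjugation multiplies $\Theta_{IJ}$ by an exponentially growing factor, so $\Theta_{IJ}$ vanishes identically. The last assertion is uniqueness of expansions in base $3$. ∎

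Consequently, $\Psi$ is the only solution of (1) that is holomorphic in $x$ and has the asymptotics (8). Indeed, the ratio of two such solutions is periodic in $z$, hence diagonal by Lemma 4.2, hence equal to its limit $1$.

### The dynamical equations

Write $\partial_i=\partial/\partial x_i$. On $M_\lambda$ put
$$X_i=\mathcal J_{ii}(z)-\kappa\binom{\lambda_i}2+\kappa\sum_{j\ne i}\frac{e_{ij}e_{ji}-e_{ii}}{e^{x_i-x_j}-1}+\partial_i\log\varphi.$$
We use the compatibility theorem of Tarasov and Varchenko ([TV3]; in this normalization, [TV5, §2.3] with $h=-\kappa$ and step $1$): *the operators $\partial_i-X_i$ map solutions of (1) to solutions of (1).* The scalar term $\partial_i\log\varphi$, which is absent there, does not affect this statement.

The next proposition is the counterpart for (5) of [T, Theorem 6.1] and of results in [TV4].

**Proposition 4.3.** *$\partial_i\Psi=X_i\Psi$.*

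*Proof.* By compatibility, $\Theta=\Psi^{-1}(\partial_i-X_i)\Psi$ is periodic in $z$. Write
$$X_i(z+L\zeta)=Z+\partial_i\log\varphi+B,\qquad Z=\sum_a(z_a+L\zeta_a)e^{(a)}_{ii}.$$
The matrix $B$ is independent of $L$ and has zero diagonal. Since $\partial_i\Delta_L=(Z+\partial_i\log\varphi)\Delta_L$, we get
$$\Delta_L\Theta\Delta_L^{-1}=Q_L^{-1}\big(\partial_iQ_L+[Q_L,Z]-BQ_L\big)=[Q_L,Z]-B+O(1/L).$$
Here $\partial_iQ_L=O(1/L)$ by Cauchy's estimate, and $[Q_L,Z]=O(1)$. By Lemma 4.2, $\Theta$ is diagonal. The matrix $[Q_L,Z]-B$ has zero diagonal, so $\Theta=0$. ∎

### The exchange relation

Let $s_a$ transpose $z_a$ and $z_{a+1}$, and put $\check R_a=P_{a,a+1}R_{a,a+1}(z_{a,a+1})$. For $N=2$, relations of the following kind are in [TV1, MV1].

**Proposition 4.4.** *With $y=e^{2\pi\mathrm i(z_a-z_{a+1})}$,*
$$\check R_a\Psi(z;x)=\Psi(s_az;x)\,\frac{y\sigma_a-\sigma_a^{-1}}{qy-q^{-1}}.\tag{9}$$

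*Proof.* **Step 1: $n=N=2$ and $\lambda=(1,1)$.** By continuity we may assume $\kappa\notin\mathbb Z$. Then
$$\Psi v_J=\Gamma(-\kappa)^{-1}\int\Phi\,W_J\,w\,dt,$$
where the contour separates the points $z_r+\kappa-\mathbb Z_{\ge0}$ from the points $z_r+\mathbb Z_{\ge0}$, $r=1,2$. With $Z=e^{2\pi\mathrm it}$ and $Z_r=e^{2\pi\mathrm iz_r}$, the periodic factors are
$$W_{21}=\frac{Z_1}{Z_1-Z},\qquad W_{12}=\frac{q^{-1}Z_1-qZ}{Z_1-Z}\cdot\frac{Z_2}{Z_2-Z}.$$
This formula holds for separated $z$, and hence on $\Omega$ by continuation. Both $\Phi$ and the contour are symmetric in $z_1,z_2$. Let a prime denote the exchange of $Z_1$ and $Z_2$. Direct computation gives
$$(qy-q^{-1})W_{21}=(q-q^{-1})y\,W'_{21}+(y-1)W'_{12},$$
$$(qy-q^{-1})W_{12}=(y-1)W'_{21}+(q-q^{-1})W'_{12}.$$
Together with (3), these identities give (9).

**Step 2: $n=2$, any $N$.** In weight $\varepsilon_i+\varepsilon_j$ with $i<j$, equation (1) is that of Step 1 with twist $(x_i,x_j)$. The asymptotics (8) differ only by a scalar function of $x$. By uniqueness, so do the solutions. In weight $2\varepsilon_i$, uniqueness gives $\Psi=\varphi(x)e^{x_i(z_1+z_2)}$. So (9) holds in both cases.

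**Step 3: any $n$.** By the Yang–Baxter and unitarity relations, $\check R_a^{-1}\Psi(s_az)$ solves (1). Hence $S=\Psi(s_az)^{-1}\check R_a\Psi(z)$ is periodic in $z$.

Let $\eta$ be $\zeta$ with $\zeta_{a+1}$ replaced by $\zeta_a$. By Lemma 4.1 and Step 2, $D_\eta SD_\eta^{-1}$ tends to the fraction in (9). By Lemma 4.2, $S_{IJ}=0$ unless $I$ and $J$ agree outside $\{a,a+1\}$. For such $I$ and $J$, the corresponding entries of $D_\eta$ coincide. Thus $S$ commutes with $D_\eta$ and equals the limit. ∎

## 5. The monodromy around $x=0$

From now on $\lambda$ is a partition. Since $e_{ij}e_{ji}-e_{ii}=e_{ji}e_{ij}-e_{jj}$, near $x=0$ we have
$$\sum_iX_i\,dx_i=\kappa\sum_{i<j}e_{ji}e_{ij}\,d\log(x_i-x_j)+\text{a holomorphic form}.\tag{10}$$
The operator $A(x)=\sum_i x_iX_i$ is holomorphic for $\max|x_i|<1$, and
$$A(x)=\kappa C+\sum_ix_i\mathcal J_{ii}(z)+A'(x),\qquad C=\sum_{i<j}e_{ji}e_{ij}.\tag{11}$$
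Here $A'(0)=0$. Moreover, $A'$ is independent of $z$ and takes values in the image of $U(\mathfrak{gl}_N)$.

The real symmetric matrix $C$ is positive semidefinite, with kernel $\mathrm{Sing}$. By the Casimir formula, it acts on the $\mu$-isotypic part of $M_\lambda$ by the integer
$$\tfrac12\sum_i\big(\mu_i(\mu_i+N+1-2i)-\lambda_i(\lambda_i+N+1-2i)\big).\tag{12}$$

Take a small $x\in\mathcal A$ and continue $\Psi$ along the loop $e^{\mathrm i\vartheta}x$, $0\le\vartheta\le2\pi$. The result is $\Psi T$. The matrix $T$ is independent of $x$ and holomorphic on $\Omega$. It is periodic in $z$, because the $K_a$ are entire in $x$.

**Proposition 5.1.** *$T$ is independent of $z$ and commutes with every $\sigma_a$.*

*Proof.* By analyticity, it suffices to prove the first assertion for $\operatorname{Re}\kappa<-2$. Fix $\xi\in\mathcal A$ and put $\nu=d+\sum_{i<j}\lambda_i\lambda_j$. We claim that
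$$\Psi_L=L^{\kappa\nu}\,\Psi(z+L\zeta;\xi/L)$$
converges to an invertible matrix independent of $z$.

*Convergence.* In (5), take $c=-1$ and substitute $u=-1+\mathrm iLv$, with $v\in\mathbb R$, for each integration variable. We examine the factors in turn.

* The function $L^{\kappa+1}\rho(u)$ tends to $(\mathrm iv)^{-\kappa-1}/\Gamma(-\kappa)$ for $v>0$, and to $0$ for $v<0$. By (4), its product with $e^{(\xi_{J_r}-\xi_k)u/L}$ is bounded by a constant times $(1+|v|)^{-\operatorname{Re}\kappa-1}e^{-\epsilon|v|}$ for some $\epsilon>0$, uniformly for large $L$.
* For every argument $y$ in $G_J$, the ratio $y/L$ has a limit independent of $z$. Also $1/2\le|y/L|\le\mathrm{const}\cdot(1+\max|v|)$ for large $L$. By the count in Lemma 4.1, $L^{\kappa(\nu-d)}G_J$ has a limit independent of $z$ and a uniform polynomial bound.
* In $U_{\mathfrak c}\prod u_{r,k}$, cancel the denominators $u_{r,k}$. Each remaining link denominator $y$ joins different sites and can be paired with a numerator $u$ or $u-\kappa$. So this expression is a product of ratios $u/y$, $(u-\kappa)/y$ and $(y-\kappa)/y$. It too has a limit independent of $z$ and a uniform polynomial bound.
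* The exponential prefactor tends to $e^{\sum_r\zeta_r\xi_{J_r}}$.

The powers of $L$, including the Jacobian $L^d$, match the normalization of $\Psi_L$. By dominated convergence, $\Psi_L$ has a limit independent of $z$.

*Invertibility.* We have $\operatorname{tr}X_i(z+L\zeta)=\partial_i\log\det\Delta_L$. By Proposition 4.3, $\det Q_L$ is therefore independent of $x$. Evaluating it at a fixed $x$ shows that $\det Q_L\to1$. The explicit diagonal matrix $L^{\kappa\nu}\Delta_L(\xi/L)$ has an invertible limit. This proves the claim.

Let $\mathcal M_L$ be the transport around $|s|=1$, starting at $s=1$, for the equation
$$s\,\partial_s\psi=A(s\xi/L)\big|_{z+L\zeta}\,\psi.$$
By (11), its coefficient tends uniformly to $\kappa C+s\sum_{a,i}\zeta_a\xi_ie_{ii}^{(a)}$. So $\mathcal M_L$ also has a limit independent of $z$. By periodicity,
$$T(z)=T(z+L\zeta)=\Psi_L^{-1}\mathcal M_L\Psi_L.$$
Letting $L\to\infty$ shows that $T$ is independent of $z$.

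Now continue (9) along the loop. Since $T(s_az)=T(z)$, the matrix $T$ commutes with $y\sigma_a-\sigma_a^{-1}$ for generic $y$. Hence it commutes with $\sigma_a$. ∎

## 6. Proof of Theorems 1 and 2

Let $\Pi_0$ be the orthogonal projector of $M_\lambda$ onto $\mathrm{Sing}$. Put
$$\mathcal E=\{l/c:\ l\in\mathbb Z_{>0},\ c\text{ a nonzero eigenvalue of }C\}.$$
This is a closed discrete subset of $\mathbb C$ contained in $\mathbb Q_{>0}$.

**Lemma 6.1.** *For $\kappa\notin\mathcal E$ there is a matrix $H(x)$, holomorphic near $0$, with*
$$\partial_iH=X_iH,\qquad H(0)=\Pi_0,\qquad H=H\Pi_0.$$
*For $\kappa\notin-\mathcal E$ there is a matrix $H^\vee(x)$, holomorphic near $0$, with*
$$\partial_iH^\vee=-H^\vee X_i,\qquad H^\vee(0)=\Pi_0,\qquad H^\vee=\Pi_0H^\vee.$$
*Both depend holomorphically on $(z,\kappa)$.*

*Proof.* Expand $A=\sum A_j$ into homogeneous parts. Define $H=\sum H_l$ by $H_0=\Pi_0$ and
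$$(l-\kappa C)H_l=\sum_{j=1}^lA_jH_{l-j}.\tag{13}$$
The inverses $(l-\kappa C)^{-1}$ are bounded in $l\ge1$, locally uniformly in $\kappa$. Hence $\|H_l(x)\|\le(\mathrm{const}\cdot|x|)^l$, and the series converges near $0$. It satisfies $H=H\Pi_0$ and $(\sum_j x_j\partial_j-A)H=0$.

The operators $\partial_i-X_i$ commute, because they have the invertible common solution $\Psi$. Therefore $Y=(\partial_i-X_i)H$ satisfies
$$\Big(\sum_jx_j\partial_j+1-A\Big)Y=0.$$
Expand $Y$ into homogeneous rational functions. Its part of degree $-1$ vanishes by (10), since $e_{jk}\Pi_0=0$ for $j<k$. A lowest nonzero part, of degree $l\ge0$, would be killed by the invertible matrix $l+1-\kappa C$. Thus $Y=0$.

For $H^\vee$, apply the same argument to the transposed system with coefficients $-X_i^{\mathsf T}$. Its polar part is (10) with $\kappa$ replaced by $-\kappa$. ∎

Define the following matrices, both independent of $x$:
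$$\mathcal I=H^\vee\Psi\quad(\kappa\notin-\mathcal E),\qquad \Lambda=\Psi^{-1}H\quad(\kappa\notin\mathcal E).$$
Each is holomorphic on a connected open subset of $\Omega$. Since $\Psi$ is invertible,
$$\operatorname{im}\mathcal I=\mathrm{Sing},\qquad \Lambda=\Lambda\Pi_0,\qquad \operatorname{rank}\Lambda=f^\lambda.\tag{14}$$
Where both are defined, $\mathcal I\Lambda=H^\vee H=\Pi_0$. Hence $\Pi=\Lambda\mathcal I$ is a projector of rank $f^\lambda$, with $\mathcal I\Pi=\mathcal I$ and $\Pi\Lambda=\Lambda$.

**Proposition 6.2.** *$\ker\mathcal I=\mathcal N$ for $\kappa\notin-\mathcal E$, and $\operatorname{im}\Lambda=\mathcal S$ for $\kappa\notin\mathcal E$.*

*Proof.* Since $H$ and $H^\vee$ are single-valued, $T\Lambda=\Lambda$ and $\mathcal IT=\mathcal I$. For $\kappa\notin\mathbb Q$, the equation $s\partial_s\psi=A(sx)\psi$ is nonresonant, so $T$ is conjugate to $e^{2\pi\mathrm i\kappa C}$. It is then diagonalizable, and its fixed space has dimension $f^\lambda$. So $\Pi$ is the spectral projector of $T$ for the eigenvalue $1$. By Proposition 5.1, $\Pi$ commutes with all $\sigma_a$. By continuity this holds wherever $\Pi$ is defined.

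Fix $z$ with $z_{ab}\notin\mathbb Z$ for $a\neq b$, and let $\kappa$ vary near $0$. By (7), $\Pi=\Pi_0$ at $\kappa=0$. The map
$$\Pi F_i:M_{\lambda+\alpha_i}\to M_\lambda$$
is holomorphic in $\kappa$ and intertwines the Hecke actions. Suppose it is not identically zero. Its leading Taylor coefficient at $\kappa=0$ is then a nonzero $S_n$-homomorphism $M_{\lambda+\alpha_i}\to\operatorname{im}\Pi_0=\mathrm{Sing}$.

No such homomorphism exists. By Schur–Weyl duality, $\mathrm{Sing}$ is an irreducible $S_n$-module. Its multiplicity in $M_{\lambda+\alpha_i}$ equals the multiplicity of the weight $\lambda+\alpha_i$ in the irreducible $\mathfrak{gl}_N$-module of highest weight $\lambda$, which is zero.

Hence $\Pi F_i=0$. In the same way $E_i\Pi=0$. Therefore, for small $\kappa$ and all $r\ge1$,
$$\mathcal IF_i^{(r)}=0,\qquad E_i^{(r)}\Lambda=0.$$
The divided powers are entire in $\kappa$. So these identities extend to the whole domains of $\mathcal I$ and $\Lambda$, including the points where $q$ is a root of unity. Thus $\mathcal N\subset\ker\mathcal I$ and $\operatorname{im}\Lambda\subset\mathcal S$. Both inclusions are equalities by (14) and Lemma 2.1. ∎

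**Proof of Theorem 1.** By Proposition 3.2 and (1), $\Psi$ is continuous at $x=0$, and $\Psi(z;0)$ solves the untwisted equation. As $s\to0^+$,
$$s\,\partial_s\Psi(z;sx)\to\kappa C\,\Psi(z;0).$$
This limit must be zero, since otherwise $\Psi(z;sx)$ would grow logarithmically. Hence
$$\Psi(z;0)=\Pi_0\Psi(z;0)=\lim_{x\to0}H^\vee\Psi=\mathcal I.$$
So the two definitions of $\mathcal I$ agree. Now apply (14), Proposition 6.2 and Lemma 2.1. ∎

**Proof of Theorem 2.** (b) If $W\in\mathcal S$, then $W=\Lambda v$ for a unique $v\in\mathrm{Sing}$. So $\Psi W=Hv$ is holomorphic at $0$, with value $v$. Conversely, let $\psi=\Psi W$ be holomorphic at $0$. Then $\kappa C\psi(0)=0$, so $\psi(0)\in\mathrm{Sing}$. The recursion (13) gives $\psi=H\psi(0)$. Hence $W=\Lambda\psi(0)\in\mathcal S$.

(a) For $\kappa\notin-\mathcal E$, the map $\mathcal I$ is holomorphic and satisfies (2). If such a $\kappa$ is negative, then $\Pi$ is defined, so $\mathcal S\cap\mathcal N=0$.

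Now let $\kappa_0\in-\mathcal E$. Near $\kappa_0$, the map $\Lambda:\mathrm{Sing}\to\mathcal S$ is a holomorphic isomorphism. On a punctured neighbourhood we have $\mathcal I=\Lambda^{-1}\Pi$, where $\Pi$ is the projector onto $\mathcal S$ along $\mathcal N$. Since $\mathcal S$ and $\mathcal N$ are holomorphic subbundles, $\Pi$ is meromorphic at $\kappa_0$. It is regular there exactly when $\mathcal S\cap\mathcal N=0$ at $\kappa_0$. In that case the formula $\mathcal I=\Lambda^{-1}\Pi$ gives (2) at $\kappa_0$. ∎

**Comparison with [T].** Let $N=2$ and $\kappa=1/2$, so that $q=-\mathrm i$ and $g_3(y)=y$. If $J$ has the letter $2$ at the set of positions $M$, then (5) is the integral for $W_M$ used in the proof of [T, Theorem 5.3], multiplied by $(-\mathrm i)^{\sum_{a\in M}a}$ and a nonzero constant depending only on $\lambda$. By the complex conjugate of the identification in [T, §8], the operators $F_1$ and $F_1^{(2)}$ become multiples of Tarasov's $X^{(1)}$ and $X^{(2)}$. So Theorem 1 contains his description of the image and the kernel.

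## 7. Proof of Theorem 3

Write $\mathcal J=\mathcal J_{1N}$, $\mathsf e=e_{1N}$, $\theta=\varepsilon_1-\varepsilon_N$ and $\kappa_0=1/(\ell+N)$. The linear map $e_{ij}\mapsto\mathcal J_{ij}$ is equivariant for the adjoint action. In particular, $\mathcal J$ commutes with $e_{ij}$ for $i<j$.

### Step 1: $\mathcal I(z)\mathcal S\subset\mathrm{CB}(z)$

Let $\kappa\notin\mathcal E\cup\{0\}$. Let $\psi=\sum\psi_l$ be the homogeneous expansion of a solution of the dynamical equations that is holomorphic at $0$.

Let $V_\mu\subset V^{\otimes n}$ denote the $\mu$-isotypic component. Let $\mathcal F_l$ be the sum of the $V_\mu$ with $(\mu,\theta)<(\lambda,\theta)+2l$. Then $\mathsf e^l$ kills $M_\lambda\cap\mathcal F_l$, since $\lambda+l\theta$ is not a weight of $\mathcal F_l$.

By equivariance, $\mathcal J_x=\sum_i x_i\mathcal J_{ii}$ maps $V_\mu$ into the sum of the $V_{\mu+\gamma}$, with $\gamma$ a root or zero. Also $(\gamma,\theta)\le2$, with equality only for $\gamma=\theta$. The other terms in (11) preserve each $V_\mu$. So the recursion (13) gives, by induction,
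$$\psi_l\in V_{\lambda+l\theta}+\mathcal F_l.$$

Apply $\mathsf e^l$ to the recursion for $\psi_l$. By (12), $C$ acts on $M_\lambda\cap V_{\lambda+l\theta}$ by $l(\lambda_1-\lambda_N+N-1+l)$. On the right side only $\mathcal J_x\psi_{l-1}$ contributes. Using $\mathsf e^l\psi_{l-1}=0$ and $[\mathsf e,\mathcal J_x]=(x_N-x_1)\mathcal J$, we obtain
$$\big(1-\kappa(\lambda_1-\lambda_N+N-1+l)\big)\,\mathsf e^l\psi_l=(x_N-x_1)\,\mathcal J\,\mathsf e^{l-1}\psi_{l-1}.$$
Iterating gives
$$\prod_{l=1}^m\big(1-\kappa(\lambda_1-\lambda_N+N-1+l)\big)\cdot\mathsf e^m\psi_m=(x_N-x_1)^m\mathcal J^m\psi_0.\tag{15}$$
The factor with $l=m$ is $1-\kappa/\kappa_0$.

Extend a given $W\in\mathcal S$ at $\kappa_0$ to a local holomorphic section $W(\kappa)$ of $\mathcal S$. For $\kappa$ in a small punctured disc about $\kappa_0$, Proposition 6.2 shows that $\psi=\Psi W(\kappa)$ is holomorphic at $x=0$. Its value there is $\psi_0=\mathcal IW(\kappa)$.

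Fix a small $x\in\mathcal A$. The function $s\mapsto\psi(sx)$ is holomorphic on $|s|\le1$, since its differential equation has no other singular point there. On $|s|=1$ it stays bounded as $\kappa\to\kappa_0$, by continuous dependence on parameters. By Cauchy's estimate, $\psi_m(x)$ stays bounded. Letting $\kappa\to\kappa_0$ in (15) gives $\mathcal J^m\mathcal IW=0$.

### Step 2: $\dim\mathrm{CB}(z)\le f^\lambda_\ell$

From now on $\kappa=\kappa_0$. The spaces $\mathrm{CB}(z)$ are invariant under the qKZ connection [MV2]. We verify this in our conventions.

Define $\mathcal J^\prec$ by replacing $a<b$ with $a\prec b$. For orders as in (3), a computation in $V\otimes V$ gives $R_{ab}(z_{ab})\mathcal J^\prec=\mathcal J^{\prec'}R_{ab}(z_{ab})$. So it suffices to show that
$$\mathcal J^{\rm first}(z+\mathbf 1_a)^m=\mathcal J^{\rm last}(z)^m\quad\text{on }\mathrm{Sing}.$$
We have
$$\mathcal J^{\rm first}(z+\mathbf 1_a)-\mathcal J^{\rm last}(z)=(1-\kappa N)e^{(a)}_{1N}+\kappa\sum_k\big(e_{1k}^{(a)}e_{kN}-e_{kN}^{(a)}e_{1k}\big).$$
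On singular vectors of weight $\mu$, this equals $\big(1-\kappa(\mu_1-\mu_N+N)\big)e^{(a)}_{1N}$.

The operators $\mathcal J^{\rm last}$ and $e^{(a)}_{1N}$ preserve singular vectors. They commute on them, since their commutator is $-\kappa e^{(a)}_{1N}\mathsf e$. Also $(e_{1N}^{(a)})^2=0$. So the difference of the two $m$-th powers on $\mathrm{Sing}$ is $(\mathcal J^{\rm last})^{m-1}e^{(a)}_{1N}$ times
$$\sum_{j=0}^{m-1}\big(1-\kappa(\lambda_1-\lambda_N+2j+N)\big)=m\big(1-\kappa(\ell+N)\big)=0.$$

Thus $\dim\mathrm{CB}(z)=\dim\mathrm{CB}(z+L\zeta)$. As $L\to\infty$, the operator $\mathcal J(z+L\zeta)/L$ tends to $\sum_a\zeta_ae_{1N}^{(a)}$. The kernel of the $m$-th power of this limit on $\mathrm{Sing}$ is the classical space of level $\ell$ conformal blocks at the points $\zeta_1,\dots,\zeta_n,\infty$ [FSV]. Its dimension is given by the fusion rules [TUY]. Fusion with $V$ adds one box subject to $\mu_1-\mu_N\le\ell$, so this dimension is $f^\lambda_\ell$. Semicontinuity of rank gives the inequality.

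### Step 3: $\dim\mathcal I(z)\mathcal S\ge f^\lambda_\ell$

We use the separation of contents that underlies Wenzl's representations [W].

The Jucys–Murphy operators $\mathcal L_1=1$ and $\mathcal L_{r+1}=\sigma_r\mathcal L_r\sigma_r$ commute and are symmetric. For generic $q$, their joint eigenvalues on the irreducible Hecke module of shape $\mu$ are $(q^{2c_1},\dots,q^{2c_n})$, where $(c_r)$ runs over the content sequences of standard tableaux of shape $\mu$ [M, Chapter 3]. Schur–Weyl duality and specialization of characteristic polynomials then give their joint spectrum, with multiplicities, on each weight space for every $q$.

Here $q^2$ has order $\ell+N$. If $\mu_1-\mu_N\le\ell$, the numbers $\mu_i+1-i$, $1\le i\le N$, are distinct modulo $\ell+N$. By induction on the number of boxes, a tableau counted by $f^\lambda_\ell$ is therefore determined by its joint eigenvalue among all standard tableaux with at most $N$ rows.

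This eigenvalue thus has multiplicity one in $M_\lambda$, and does not occur in $M_{\lambda+r\alpha_i}$ for $r\ge1$. Its eigenline is killed by every $E_i^{(r)}$, so it lies in $\mathcal S$. The eigenline is orthogonal to all other generalized eigenspaces, so it is not isotropic.

These lines span a nondegenerate subspace of $\mathcal S$ of dimension $f^\lambda_\ell$. It meets $\ker\mathcal I=\mathcal N=\mathcal S^\perp$ trivially, which proves the inequality.

The three steps give
$$f^\lambda_\ell\le\dim\mathcal I(z)\mathcal S\le\dim\mathrm{CB}(z)\le f^\lambda_\ell,$$
and Theorem 3 follows. ∎
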